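\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbf R}
\newcommand{\kil}{/\!\!/}
\newcommand{\spc}{{\rm sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Gr}{Gr}
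\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Derived $Quot$-schemes as dg manifolds in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derived $Quot$-schemes of any quasi-projective scheme over any noetherian ring are represented by dg manifolds of finite type. The least possible amplitude is the top degree of a non-zero $\Ext$-group from a kernel to its quotient. This extends a theorem of Borisov, Katzarkov and Sheshmani on smooth complex projective varieties. In characteristic $p$ projectivity does not account for the result: an ordinary scheme represented by a dg manifold has to be a local complete intersection. In positive characteristic it is enough that the classical $Quot$-scheme be quasi-projective. Over $\mathbb C$ it is not enough, even for smooth complete varieties.

\smallskip
\noindent{\bf MSC codes:} 14A30, 14C05, 14D20, 13D03, 55P43

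\noindent{\bf Keywords:} $Quot$-schemes, dg manifolds, positive characteristic, $E_\infty$-rings
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question}
Let $X$ be a projective scheme over a noetherian ring $k$, and let $\cF$ be a coherent sheaf on $X$. By \cite{Gro}, exact sequences $0\to\cK\to\cF\to\cE\to0$ in which $\cE$ has Hilbert polynomial $h$ are parametrized by a projective scheme $Quot^h$. Over a field of characteristic $0$, Ciocan-Fontanine and Kapranov \cite{CK} set out to exhibit $Quot^h$ as the classical part of a dg manifold whose tangent complex computes $\Ext^*(\cK,\cE)$. Using truncated graded modules they built a tower of dg manifolds that have this property in a growing range of degrees. The same truncations were applied to stable sheaves in \cite{BCHR}.

Borisov, Katzarkov and Sheshmani \cite{BKS} proved that, for a smooth connected projective variety over $\mathbb C$, the homotopy limit of this tower is represented by a dg manifold of finite type. Their model has finitely many generators in each degree, with no bound on the degrees. The derived $Quot$-functor was studied in characteristic $0$ in \cite{Adh,MPR}. There it is shown to be a derived scheme, which is a weaker property.

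Grothendieck's theorem needs neither smoothness nor a ground field. So we ask: \emph{is the derived $Quot$-scheme a dg manifold in the same generality, and in how many degrees are generators needed?}

\smallskip

The question makes sense over any ring. Derived schemes are functors on simplicial commutative rings $B$, and the normalized chains $NB$ form a strictly commutative dg algebra. The differential of a dg manifold $\MM$ is a system of Maurer--Cartan equations, and these can be solved in $NB$. The spaces of solutions form a derived scheme $|\MM|$, defined precisely in Section \ref{Reading}, and we say that $\MM$ \emph{represents} $|\MM|$. The classical part and the tangent complexes of $|\MM|$ are those of $\MM$. In characteristic $0$ this is the usual notion.

In characteristic $0$ one obtains dg manifolds by embedding a derived scheme into a projective space and resolving its structure sheaf. In characteristic $p$ this principle is false. We will see (Theorem \ref{NotFormal}) that it fails for every ordinary scheme that is not a local complete intersection, and for some projective derived schemes of finite presentation. A positive answer has to use something specific to $Quot$.

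\subsection{The answer}
Let $X$ be any separated scheme of finite type over a noetherian ring $k$. Let $U$ be a quasi-compact open part of the space of properly supported quotients of $\cF$, and let $\RR U$ be the corresponding open part of the derived $Quot$-functor. Suppose that
\begin{itemize}
\item[(A)] $X$ is quasi-projective over $k$, or
\item[(B)] $k$ is annihilated by a positive integer, and $U$ is quasi-projective over $k$.
\end{itemize}
Our main result, Theorem \ref{Main}, says that \emph{$\RR U$ is represented by a dg manifold of finite type, and that the generators can be confined to degrees $\geq-n$ if and only if $\Ext^{>n}(\cK,\cE)=0$ at all points of $U$.} In particular, if $X$ is smooth of relative dimension $d$ and $\cF$ is flat, finitely many generators in degrees $\geq-d$ suffice. If $X$ and $\cF$ are flat over $\mathbb Z$, one system of equations serves all characteristics at once.

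Quasi-projectivity of $U$ is clearly necessary, so in positive characteristic the answer is complete. Over $\mathbb C$ it is not sufficient. Derived schemes that are not dg manifolds are well known (cf.\ \cite{To}, \S1), and in Theorem \ref{Hironaka} we find one, with projective truncation, among the derived $Quot$-schemes of a smooth complete variety.

\smallskip

The mechanism is visible on a single variable $z$ of degree $-2$ over $k=\mathbb F_p$. It freely generates an $E_\infty$-algebra, a strictly commutative dg algebra and a simplicial algebra, and there are morphisms
\[k\{z\}\longrightarrow k[z]\longrightarrow k\langle z\rangle .\]
Neither is a quasi-isomorphism: the first algebra contains Dyer--Lashof operations on $z$, and the last one contains divided powers $\gamma_m(z)$. Still, all three have the same points in a simplicial ring, namely the $2$-cycles. Equations can be moved only from left to right. The equation $\gamma_p(z)=0$ defines a derived scheme but cannot be written in the middle. Any equation on the left can be written in the middle, and its solutions in simplicial rings do not change.

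Now quotients of a sheaf are defined by linear algebra, so they make sense over $E_\infty$-rings. Thus the equations of the derived $Quot$-scheme in a Grassmannian exist on the left, and we move them to the middle one at a time. To bound the degrees we enlarge the ambient scheme, and then cancel generators in pairs.

The functor $\MM\mapsto|\MM|$ rests on an adjunction that goes back to Quillen \cite{Qui}, and the deformation theory over $E_\infty$-rings is Lurie's \cite{HA,SAG}. The finiteness argument is modelled on Wall's \cite{Wall}. Local models of least amplitude in characteristic $0$ are constructed in \cite{BBJ}. That dg and simplicial resolutions of a local ring can differ in characteristic $p$ was found by Andr\'e \cite{And}.

\subsection*{Contents of the paper}
In Section \ref{Two} we define $|\MM|$ and convert $E_\infty$-equations into dg manifolds. In Section \ref{Three} we minimize the amplitude. In Section \ref{Four} we extend the $Quot$-functor to $E_\infty$-rings, compare it with the limit considered in \cite{BKS}, and map it to a Grassmannian. The main theorem is deduced in Section \ref{Five}. Section \ref{Six} contains the two negative results.

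\subsection*{Terminology and notation}
\begin{itemize}
\item $k$ is a noetherian ring. We write $\pi_i=H^{-i}$, and a complex is $m$-connective if $\pi_i=0$ for $i<m$. Connective means $0$-connective.
\item Dg algebras are $\mathbb Z_{\leq0}$-graded and strictly commutative: odd elements square to zero. Accordingly $\Sym$ is the exterior algebra on odd elements. Simplicial rings are commutative, and $E_\infty$-rings are connective. Over these last two all tensor products are derived.
\item A \emph{dg manifold} $\MM=(M,\cO^\bullet)$ is always of finite type. This means that $M$ is smooth and quasi-projective over $k$, $\cO^0=\cO_M$, and the graded $\cO_M$-algebra underlying $\cO^\bullet$ is locally free on finitely many generators in each negative degree. Dimensions and ranks may vary between components of $M$. The \emph{classical subscheme} is $\Spec H^0(\cO^\bullet)$.
\item For $i\geq1$, $G_i$ is the vector bundle $\cO^{-i}$ modulo products of elements of negative degree. We say that $\MM$ has \emph{amplitude} $\leq n$ if $G_i=0$ for $i>n$. It is \emph{split} if each $\cO^{-i}\to G_i$ has a section, so that $\cO^\bullet$ is globally $\Sym(\bigoplus G_i[i])$ with a differential.
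\end{itemize}
We use three standard facts on cotangent complexes.
\begin{itemize}
\item[(L1)] A morphism of $E_\infty$-rings, or of simplicial rings, that is bijective on $\pi_0$ and has zero relative cotangent complex is an equivalence (\cite{HA} 7.4.3.4, \cite{SAG} \S25.3.6).
\item[(L2)] Let $A$ be a noetherian ring and $B$ an $E_\infty$-algebra over $A$ with $\pi_0B$ finitely generated. Then $\LL_{B/A}$ is almost perfect if and only if each $\pi_iB$ is a finite $\pi_0B$-module. It is perfect if and only if $B$ is a compact $A$-algebra (\cite{HA} 7.2.4.31, 7.4.3.18).
\item[(L3)] If a morphism of $E_\infty$-rings $A\to B$ has $m$-connective fiber $I$, the canonical map $B\otimes_AI[1]\to\LL_{B/A}$ has $(2m+2)$-connective fiber (\cite{HA} 7.4.3.1).
\end{itemize}

\section{Working without denominators}\label{Two}

\subsection{Reading a dg manifold as a derived scheme}\label{Reading}
Over any ring, the shuffle product makes normalization $N$ a functor from simplicial algebras to dg algebras. It preserves limits and filtered colimits, so it has a left adjoint $N^*$. Comparing right adjoints we see that $N^*$ commutes with change of the ground ring, and that
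\[N^*\Sym(P)=\Sym(N^{-1}P)\]
for a complex $P$ in degrees $\leq0$, where $N^{-1}$ is the Dold--Kan functor. Hence a dg manifold $\MM$ gives a quasi-coherent simplicial $\cO_M$-algebra $N^*\cO^\bullet$, and we put
\[|\MM|:=\Spec_M N^*\cO^\bullet .\]
A morphism of dg manifolds is an \emph{equivalence} if it induces an equivalence of these derived schemes.

Let $P$ be a complex of vector bundles in degrees $\leq0$, let $CP$ be the cone of its identity, and let $s\colon P\to\cO^\bullet$ be a chain map. The strict pushout
\[\Kos(\cO^\bullet,s):=\cO^\bullet\otimes_{\Sym P}\Sym CP\]
is obtained by adjoining generators $P[1]$. On an affine open of $M$, the functor $N^*$ takes $\Sym P\to\Sym CP$ to a cofibration between cofibrant simplicial algebras, and $\cO^\bullet$ is itself built from $\cO_M$ by such pushouts. So $N^*\cO^\bullet$ is cofibrant there, and for every simplicial algebra $B$ over this open we have a homotopy fiber sequence
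\begin{equation}\label{Fiber}
\Map(N^*\Kos(\cO^\bullet,s),B)\longrightarrow\Map(N^*\cO^\bullet,B)\longrightarrow\Map(P,NB).
\end{equation}

\begin{proposition}\label{Basic}
The truncation of $|\MM|$ is the classical subscheme of $\MM$. The complex $\LL_{|\MM|/M}$ is almost perfect, and its fiber at a classical point with values in a field $\kappa$ is
\[\ldots\longrightarrow G_2\otimes\kappa\longrightarrow G_1\otimes\kappa,\]
with $G_i$ in degree $-i$. If $\mathbb Q\subseteq k$, then $\cO^\bullet\to NN^*\cO^\bullet$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The first claim is the adjunction applied to constant simplicial rings. Locally $N^*\cO^\bullet$ has finitely many cells in each dimension, so its cotangent complex is almost perfect. The fiber is the module of indecomposables of the cofibrant augmented algebra $N^*(\cO^\bullet\otimes\kappa)$. Since $N$ preserves trivial square-zero extensions of $\kappa$, its adjoint preserves indecomposables. The last claim is Quillen's equivalence between simplicial and dg algebras (\cite{Qui}, see \cite{EP} \S4.5).
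\end{proof}

The last claim is false in characteristic $p$, as the example in the Introduction shows. There $\cO^\bullet$ determines the homotopy sheaves of $|\MM|$, but they need not be its cohomology sheaves.

\subsection{Making equations strict}
Fix a smooth quasi-projective $M$. Choose an ample line bundle $L$ and sections $x_1,\ldots,x_r$ of $L$ whose non-vanishing loci $M_1,\ldots,M_r$ are affine and cover $M$. The next lemma is classical.

\begin{lemma}\label{Cech}
Let $\cC$ be a complex of quasi-coherent sheaves on $M$.
\begin{enumerate}
\item If $\cC$ is $m$-connective, $R\Gamma(M,\cC)$ is $(m-r+1)$-connective. Any class in $H^1$ of a quasi-coherent sheaf is annihilated by a power of each $x_t$.
\item If $\pi_i\cC$ is coherent, there are a finite sum $V$ of powers of $L$ and a morphism $V[i]\to\cC$ in the derived category that is surjective on $\pi_i$.
\item For a vector bundle $V$, any morphism $V[i]\to\cC$ in the derived category is represented by a chain map $K\otimes V[i]\to\cC$. Here $K\to\cO_M$ is a finite left resolution by finite sums of powers of $L$.
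\end{enumerate}
\end{lemma}
\begin{proof}
The alternating \v Cech complex of the cover computes $R\Gamma$. The colimit of $R\Gamma(M,\cC\otimes L^e)$ under multiplication by $x_t$ is $\Gamma(M_t,\cC)$. This gives (1) and (2). Let $K_e\to\cO_M$ be the resolution obtained from the exact Koszul complex of $x_1^e,\ldots,x_r^e$. Then $\colim_e\Hom^\bullet(K_e\otimes V,\cC)$ is the \v Cech complex of $V^\vee\otimes\cC$, which gives (3).
\end{proof}

We call a quasi-coherent $E_\infty$-algebra $\cB$ over $\cO_M$ \emph{admissible} if $\cO_M\to\pi_0\cB$ is surjective and all $\pi_i\cB$ are coherent. Given a connective perfect $\cB$-module $P$ and a map $P\to\cB$, let $\cB\kil P$ be the universal $\cB$-algebra with a null-homotopy of this map. Its cotangent complex over $\cB$ is induced from $P[1]$. It has an exhaustive filtration with quotients $(P[1]^{\otimes j})_{h\Sigma_j}$, $j\geq0$, in which the first two quotients make up the cofiber of $P\to\cB$. In particular $\cB\kil P$ is admissible if $\cB$ is.

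For a vector bundle $V$ \emph{on $M$} and $i\geq0$ we abbreviate $\cB\kil(V[i]\otimes\cB)$ to $\cB\kil V[i]$. An algebra is \emph{finite} if it is obtained from $\cO_M$ by finitely many steps of this special kind, in any order of degrees.

\begin{lemma}\label{Cells}
Any morphism $\cA_0\to\cA$ of admissible algebras is the colimit of a sequence $\cA_{i+1}=\cA_i\kil V_i[i]$, $i\geq0$, in which $V_i$ is a finite sum of powers of $L$ and the fiber $I_i$ of $\cA_i\to\cA$ is $i$-connective.
\end{lemma}
\begin{proof}
The fiber $I_0$ is connective. Given $\cA_i$, Lemma \ref{Cech} provides $V_i[i]\to I_i$ that is surjective on $\pi_i$. This defines $\cA_{i+1}\to\cA$. Let $\cC$ be the cofiber of $V_i[i]\otimes\cA_i\to\cA_i$. The fiber of $\cC\to\cA$ is $(i+1)$-connective by the choice of $V_i$. The fiber of $\cC\to\cA_{i+1}$ is $(2i+1)$-connective by the filtration above. Hence $I_{i+1}$ is $(i+1)$-connective.
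\end{proof}

The forgetful functor from simplicial algebras to $E_\infty$-algebras sends $B$ to the $E_\infty$-algebra underlying $NB$. Indeed, both constructions preserve sifted homotopy colimits, and they agree on polynomial algebras. This functor has a left adjoint $\lambda$ (\cite{SAG} \S25.1.2). Just as $N^*$, the functor $\lambda$ commutes with change of the ground ring, so it applies to quasi-coherent algebras on $M$.

\begin{proposition}\label{Strict}
For every admissible $\cA$ there is a split dg manifold $\MM=(M,\cO^\bullet)$ with $|\MM|\simeq\Spec_M\lambda\cA$, whose bundles $G_i$ are sums of powers of $L$. If $\cA$ is finite, $\Spec_M\lambda\cA$ is also represented by a dg manifold of finite amplitude.
\end{proposition}
\begin{proof}
Call a \emph{model} of $\cB$ a split dg manifold $(M,\cO^\bullet)$ together with a morphism of $E_\infty$-algebras $\alpha\colon\cB\to\cO^\bullet$ over $\cO_M$, such that $\cB\to\cO^\bullet\to NN^*\cO^\bullet$ is adjoint to an equivalence $\lambda\cB\to N^*\cO^\bullet$. We do not ask $\alpha$ to be a quasi-isomorphism. The algebra $\cO_M$ is its own model.

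Suppose $\cB$ has a model, and let $\cB'=\cB\kil V[i]$. By Lemma \ref{Cech} the composite $V[i]\to\cB\to\cO^\bullet$ is represented by a chain map $s\colon P=K\otimes V[i]\to\cO^\bullet$. The chain map $CP\to\Kos(\cO^\bullet,s)$ is a null-homotopy of the image of $s$. So $\alpha$ extends to
\[\alpha'\colon\cB'\longrightarrow\Kos(\cO^\bullet,s).\]
For a simplicial algebra $B$ over an affine open of $M$, the morphisms $\alpha'$ and $\alpha$ map (\ref{Fiber}) to the fiber sequence
\[\Map_{E_\infty}(\cB',NB)\longrightarrow\Map_{E_\infty}(\cB,NB)\longrightarrow\Map(V[i],NB).\]
This map is an equivalence on the second and the third terms, hence on the first. Thus $\alpha'$ is a model of $\cB'$. It is obtained by adjoining finitely many vector bundles, all in degrees $\leq-i-1$.

This proves the claim on finite algebras. In general we apply Lemma \ref{Cells} with $\cA_0=\cO_M$ and take the union of the models of the $\cA_i$. Each degree receives generators at finitely many steps only. The union is a model of $\cA$, because $\lambda$ and $N^*$ preserve colimits, and filtered colimits are homotopy colimits.
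\end{proof}

\section{Removing generators}\label{Three}

\subsection{Stopping after finitely many steps}
When the cotangent complex is bounded, the process of Lemma \ref{Cells} can be finished by one locally free module. This module need not come from $M$, so we enlarge $M$.

\begin{proposition}\label{Finite}
Let $\cA$ be admissible, and suppose that for some $c$ all fibers of $\LL_{\cA/\cO_M}$ at field-valued points have $\pi_{>c}=0$. Then $\Spec_M\lambda\cA$ is represented by a dg manifold of finite amplitude.
\end{proposition}
\begin{proof}
\emph{Step 1: the last cell.} The almost perfect complex $\LL_{\cA/\cO_M}$ has Tor-amplitude $\leq c$, so it is perfect. By (L2), $\cA$ is compact over every affine open. Mapping spaces over $M$ are finite limits of those over affine opens, so $\cA$ is compact. Write $\cA=\colim\cA_i$ as in Lemma \ref{Cells}, with $\cA_0=\cO_M$. Choose $m\geq\max(c,r,1)$ so large that $\cD:=\cA_m\to\cA$ has a section, and let $I$ be the fiber of $\cD\to\cA$.

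By (L3), $\LL_{\cA/\cD}$ is $(m+1)$-connective. As the cofiber of $\cA\otimes_\cD\LL_{\cD/\cO_M}\to\LL_{\cA/\cO_M}$, it is perfect of Tor-amplitude $\leq m+1$. So it is $\overline C[m+1]$, with $\overline C$ locally free of finite rank over $\cA$. Extending scalars along the section we get a locally free $\cD$-module $C$ with $\cA\otimes_\cD C=\overline C$.

The fiber of $I\to\cA\otimes_\cD I$ is $I\otimes_\cD I$. Together with (L3) this shows that the fiber $J$ of $I\to\overline C[m]$ is $2m$-connective. The obstruction to lifting $C[m]\to\overline C[m]$ to $I$ lies in
\[\pi_0R\Gamma\big(M,C^\vee\otimes_\cD J[1-m]\big),\]
and this group vanishes by Lemma \ref{Cech}. A lift defines a morphism $\cD\kil C[m]\to\cA$. It induces isomorphisms on $\pi_0$ and on cotangent complexes over $\cD$, so it is an equivalence by (L1).

\smallskip

\emph{Step 2: enlarging $M$.} Choose a vector bundle $V$ on $M$ and a map $V\to C$ that is surjective on $\pi_0$. For each $q$ take the Grassmann bundle of rank $q$ quotients of $V$, and remove its part lying over those components of $\Spec\pi_0\cA$ on which $C$ does not have rank $q$. Let $\rho\colon M'\to M$ be the disjoint union of these schemes, with the tautological sequence $\cS\to\rho^*V\to\cQ$. Put $\cD'=\rho^*\cD$, $C'=\rho^*C$ and
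\[P=C'[m]\oplus(\cS\otimes C'^\vee),\qquad\cA'=\cD'\kil P.\]
The first summand maps to $\cD'$ as in Step 1, and the second one by means of $\cS\to\rho^*V\to C'$.

Over $\cA'$ the map $\rho^*V\to C'$ factors through $\cQ$. The resulting surjection of locally free modules of equal rank is an isomorphism
\begin{equation}\label{Iso}\cQ\otimes\cA'\simeq C'\otimes_{\cD'}\cA'.\end{equation}
The fiber of $\Spec_{M'}\lambda\cA'\to\Spec_M\lambda\cA$ over a $B$-point is the space of locally free quotients of $V_B$ equipped with an isomorphism to $C_B$ under $V_B$. This space is contractible. So the two derived schemes are equivalent, and by Proposition \ref{Strict} it remains to show that $\cA'$ is finite over $M'$.

\smallskip

\emph{Step 3: finiteness.} Write $\cA'=\colim\cB_j$ as in Lemma \ref{Cells}, with $\cB_0=\cD'$ and $\cB_{j+1}=\cB_j\kil V_j[j]$. All $\cB_j$ are finite. Since $R\Gamma$ commutes with filtered colimits, the map (\ref{Iso}) is defined over $\cB_l$ for some $l\geq1$. It is an isomorphism there, because $\pi_0\cB_l=\pi_0\cA'$. Therefore
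\[\cB_l\otimes_{\cD'}\cA'=\cB_l\kil\big(\cQ[m]\oplus(\cS\otimes\cQ^\vee)\big)\]
is finite. Now consider the sequence
\[\cB_l\otimes_{\cB_0}\cA'\longrightarrow\cB_l\otimes_{\cB_1}\cA'\longrightarrow\ldots\longrightarrow\cB_l\otimes_{\cB_l}\cA'=\cA'.\]
For $j<l$ the $j$-th term carries two null-homotopies of the map from $V_j[j]$, one from each tensor factor. Their difference is a map from $V_j[j+1]$. The next term is obtained by identifying the two null-homotopies, that is, by the step $\kil V_j[j+1]$. So $\cA'$ is finite.
\end{proof}

\subsection{Splitting and cancelling}
To cancel the last bundle of generators we need it to be a subsheaf of $\cO^\bullet$, and after a cancellation this property can be lost. The following lemma restores it.

\begin{lemma}\label{Split}
For any dg manifold $\MM$ and any $j\geq1$ there is an equivalence $\rho\colon\MM'\to\MM$ such that $\rho^*G_i\to G'_i$ is an isomorphism for $i\geq j$, and $\cO'^{-i}\to G'_i$ has a section for $i\leq j$.
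\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=1$ is trivial, since $\cO^{-1}=G_1$. By the case $j-1$ we may assume that sections are given for $i<j$. Put $E=\bigoplus_{i<j}G_i[i]\subset\cO^\bullet$. Then $\cO^{-j}$ is an extension of $G_j$ by $\Sym^{\geq2}(E)^{-j}$, with a class
\[\xi\in H^1\big(M,G_j^\vee\otimes\Sym^{\geq2}(E)^{-j}\big).\]
Consider the inclusion of a graded subbundle
\[\iota=(x_1^e,\ldots,x_r^e)\colon E\longrightarrow E':=(E\otimes L^e)^{\oplus r}.\]
We have $\Sym^q(\iota)=\sum_{|\beta|=q}x^{e\beta}\Delta_\beta$, where $\beta$ is a multi-index and the maps $\Delta_\beta\colon\Sym^qE\to\Sym^q(E^{\oplus r})$ do not depend on $e$. By Lemma \ref{Cech} each of the finitely many classes $\Delta_\beta\xi$ is annihilated by $x^{e\beta}$ for large $e$. We fix $e$ so that $\Sym(\iota)\xi=0$.

Let $DE=E\oplus dE$ be the contractible complex freely generated by $E$. It maps to $\cO^\bullet$, and we form the strict pushout
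\[\cO'^\bullet=\cO^\bullet\otimes_{\Sym DE}\Sym DE',\qquad M'=\Spec_M\cO'^0.\]
Locally on $M$ we have $\cO'^\bullet\cong\cO^\bullet\otimes\Sym D(E'/E)$. Hence $\rho\colon M'\to M$ is smooth and affine, $\MM'$ is a dg manifold, and the new generators have degrees $>-j$. The functor $N^*$ takes $\Sym D(E'/E)$ to the symmetric algebra of a contractible simplicial module, so $\MM'\to\MM$ is an equivalence. The vanishing of $\Sym(\iota)\xi$ gives a section of $\cO'^{-j}\to G'_j=\rho^*G_j$.

Sections may now be missing for some $i<j$, so we apply the case $j-1$ once more, to $\MM'$. This replaces $G'_j$ by its pullback, and so preserves the section just constructed.
\end{proof}

\begin{proposition}\label{Cancel}
Let $\MM$ have finite amplitude, and let $n\geq0$. Suppose that all fibers of $\LL_{|\MM|/k}$ at field-valued points have $\pi_{>n}=0$. Then $|\MM|$ is represented by a split dg manifold of amplitude $\leq n$.
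\end{proposition}
\begin{proof}
If $n=0$ the cotangent complex is locally free. Then $|\MM|$ is smooth over $k$, so it is an ordinary smooth quasi-projective scheme, and we are done.

Let $n\geq1$, and let $\MM$ have amplitude $\leq m$, where $m\geq n$. By Lemma \ref{Split} with $j=m$ we may assume that $\MM$ is split. If $m>n$, then $m\geq2$, so the fibers of $\LL_{|\MM|/k}$ and $\LL_{|\MM|/M}$ have the same $\pi_m$, namely $0$. By Proposition \ref{Basic} the composite
\[G_m\longrightarrow\cO^{-m}\overset d\longrightarrow\cO^{-m+1}\longrightarrow G_{m-1}\]
is injective at each classical point. After shrinking $M$ around the classical subscheme it is the inclusion of a subbundle. So a local basis $z_1,z_2,\ldots$ of $G_m$, together with $dz_1,dz_2,\ldots$, is part of a system of free generators of $\cO^\bullet$.

Divide $\cO^\bullet$ by the dg ideal generated by $G_m$ and $dG_m$. We obtain a dg manifold of amplitude $\leq m-1$ with the same classical subscheme. The complexes of Proposition \ref{Basic} are divided by acyclic subcomplexes. By Nakayama's lemma and (L1) the new dg manifold is equivalent to $\MM$. We conclude by induction on $m$.
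\end{proof}

\section{Classifying quotients over $E_\infty$-rings}\label{Four}

\subsection{Extending the functor}
Let $X$ be separated and of finite type over $k$, and let $\cF$ be coherent. Flat, finitely presented quotients of $\cF$ with proper support form a separated algebraic space $Quot$, locally of finite type over $k$ (Artin; see \cite{OS} Thm.\ 1.1). Let $U\subseteq Quot$ be a quasi-compact open subspace that is a scheme. Under (A) every open subspace is a scheme.

For an $E_\infty$-algebra $B$ over $k$ let $X_B$ and $\cF_B$ be the derived base changes. Define $U^\spc(B)$ to be the space of morphisms $\cF_B\to\cE$ of connective quasi-coherent complexes on $X_B$ such that $\cE$ is flat over $B$ and $\pi_0\cF_B\to\pi_0\cE$ is a $\pi_0B$-point of $U$. We write $\cK$ for the fiber of $\cF_B\to\cE$.

Composing $U^\spc$ with the forgetful functor on simplicial $k$-algebras we get the \emph{derived $Quot$-functor} $\RR U$ (cf.\ \cite{Adh} \S3). Neither $X$ nor $\cF$ is assumed flat over $k$. If they are flat, then at a point with values in a field $\kappa$ the fiber $X_\kappa$ is an ordinary scheme and $\cK$ is the usual kernel.

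\begin{proposition}\label{Spectral}
The functor $U^\spc$ is represented by a spectral scheme with truncation $U$. Its cotangent complex $\LL$ over $k$ is almost perfect. At a $B$-point, and for a connective $B$-module $P$,
\begin{equation}\label{Tangent}\Map(\LL_B,P)\simeq\Map(\cK,\cE\otimes_BP).\end{equation}
\end{proposition}
\begin{proof}
We use Lurie's criterion (\cite{SAG} Thm.\ 18.1.0.2). A functor on $E_\infty$-rings is representable if it is representable on ordinary rings, is nilcomplete and infinitesimally cohesive, and has a cotangent complex.

For an ordinary ring $B$ a flat $\cE$ is discrete, so $\cF_B\to\cE$ factors uniquely through $\pi_0\cF_B$. Thus $U^\spc(B)=U(B)$.

The category of connective modules commutes with Postnikov limits of rings, and with fiber products along maps that are surjective on $\pi_0$ (\cite{SAG} 19.2.1.5, 16.2.0.2). Working on affine opens of $X$, we get the same for the space of all morphisms $\cF_B\to\cE$ with $\cE$ connective. The conditions defining $U^\spc(B)$ can be checked after derived base change to any quotient of $\pi_0B$ by a nilpotent ideal, by the nilpotent forms of the flatness criterion and of Nakayama's lemma. So $U^\spc$ is nilcomplete and infinitesimally cohesive.

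Since $B\oplus P=B\times_{B\oplus P[1]}B$, the space of lifts of a $B$-point to $B\oplus P$ is the space of automorphisms of its trivial lift to $B\oplus P[1]$. This is the fiber of
\[\Map(\cE,\cE\otimes_BP[1])\longrightarrow\Map(\cF_B,\cE\otimes_BP[1]),\]
which is the right hand side of (\ref{Tangent}). We have to corepresent it.

Quasi-coherent complexes on $X_B$ are generated by pullbacks $\cC$ of perfect complexes on $X$. For such $\cC$ we have
\[R\Hom(\cC,\cE\otimes_BP)=R\Hom(\cC,\cE)\otimes_BP\]
for all $B$-modules $P$. The module $R\Hom(\cC,\cE)$ is connective up to a shift. It becomes perfect over $\pi_0B$, because $\pi_0\cE$ is flat, finitely presented and properly supported. So it is perfect. Hence $P\mapsto\cE\otimes_BP$ preserves all limits and colimits, and has a left adjoint $\Phi$. As $\cE$ is flat, this functor is t-exact, so $\LL_B:=\Phi(\cK)$ is connective. It satisfies (\ref{Tangent}), and (\ref{Tangent}) shows that it is compatible with base change.

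Almost perfectness can be checked on $U$, so let $B$ be an ordinary finitely generated $k$-algebra. Then $X_B$ is noetherian and $\cK$ has coherent homotopy sheaves. Therefore the right hand side of (\ref{Tangent}) commutes with filtered colimits of uniformly truncated modules $P$. This says that $\LL_B$ is almost perfect.
\end{proof}

The forgetful functor preserves trivial square-zero extensions, so (\ref{Tangent}) also describes the cotangent complex of $\RR U$. For both functors, at a point with values in a field $\kappa$,
\begin{equation}\label{Exts}(\pi_i\LL_\kappa)^\vee\cong\Ext^i_{X_\kappa}(\cK,\cE).\end{equation}

\begin{proposition}\label{Compare}
For a smooth projective variety over $\mathbb C$, the functor $\RR Quot^h$ is the derived $Quot$-stack of \cite{BKS}.
\end{proposition}
\begin{proof}
Let $R$ be the homogeneous coordinate ring, and write $\Gamma_{\geq a}\cE=\bigoplus_{s\geq a}R\Gamma(\cE(s))$. Here $a$ is so large that $\cF$, its quotients with Hilbert polynomial $h$, and their kernels are $a$-regular. Put $F=\Gamma_{\geq a}\cF$.

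By construction, the $t$-th term of the tower in \cite{CK,BKS} classifies $A_\infty$-submodules of $F/F_{>t}$ with prescribed ranks. Pass to cofibers and to the limit over $t$. A $B$-point of the limit is then a morphism $F\otimes B\to E$ in the derived category of graded $R\otimes B$-modules concentrated in weights $\geq a$, which is surjective on $\pi_0$, and in which $E_s$ is projective of rank $h(s)$ over $B$.

On this derived category sheafification $E\mapsto\widetilde E$ has the fully faithful right adjoint $\Gamma_{\geq a}$, and both functors commute with base change in $B$. For ordinary $B$ they identify the points just described with those of $Quot^h$ (\cite{CK} Lemma 1.4.3). Flatness and finite projectivity of complexes that are connective up to a shift can be checked over $\pi_0B$. So for any $B$ the two functors take points of each moduli problem to points of the other. The unit $E\to\Gamma_{\geq a}\widetilde E$ is an equivalence over $\pi_0B$, hence over $B$.
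\end{proof}

\subsection{Mapping to a Grassmannian}
Taking $X=\Spec k$ and $\cF$ free in Proposition \ref{Spectral}, we get a spectral scheme $\Gr^\spc$ for each Grassmannian $\Gr$. The tautological quotient defines a morphism $\Gr\to\Gr^\spc$. It is not an equivalence in general. However, the restriction of $\Gr^\spc$ to simplicial rings is the ordinary scheme $\Gr$, viewed as a derived scheme. Indeed, on each standard chart both functors send $B$ to the space of matrices of a fixed size with entries in $B$.

\begin{proposition}\label{Embed}
Assume (A) with $U\subseteq Quot^h$, or assume (B). Then there is a morphism $U^\spc\to\Gr^\spc$ whose truncation $U\to\Gr$ is an immersion.
\end{proposition}
\begin{proof}
(A) By Grothendieck's construction (\cite{Gro}, \cite{Nit}), for large $a$ there is a map $\cO_X^{\oplus b}\to\cF(a)$ with the following properties. For every ordinary $B$-point of $Quot^h$ the complex $R\Gamma(\cE(a))$ is a projective quotient of $B^{\oplus b}$ of rank $h(a)$. The resulting map $Quot^h\to\Gr$ is an immersion, and it is closed if $X$ is projective. The first property can be checked over $\pi_0B$, so it holds for $E_\infty$-algebras too. This gives the required morphism.

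(B) Let $c>0$ annihilate $k$. Choose an ample line bundle $L$ on $U$ with sections $s_1,\ldots,s_r$ whose non-vanishing loci are affine and cover $U$. We extend powers of these data along the Postnikov truncations $\cO_i$ of the structure sheaf of $U^\spc$. Writing $\pi_i$ for its homotopy sheaves, we have (\cite{HA} 7.4.1.28)
\[\cO_i=\cO_{i-1}\times_{\cO_0\oplus\pi_i[i+1]}\cO_0 .\]
The obstruction to extending a line bundle from $\cO_{i-1}$ to $\cO_i$ lies in $H^{i+2}(U,\pi_i)$. It is additive, so it vanishes for $c$-th powers. Once a line bundle $L'$ is extended, the obstruction to extending its section $s$ is the component $\partial s\in H^{i+1}(U,\pi_i\otimes L')$ of the image of $s$ over $\cO_0\oplus\pi_i[i+1]$. Hence $\partial(s^c)=cs^{c-1}\partial s=0$. So each step can be made after raising the line bundle and the sections to the power $c^2$. For $i\geq r$ both groups vanish and no powers are needed.

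In the limit we get a line bundle on $U^\spc$, again denoted by $L$, and sections $s_t$ whose non-vanishing loci form an affine cover. The ring of functions on the $t$-th locus is the colimit of $R\Gamma(U^\spc,L^e)$ under multiplication by $s_t$. So for large $e$ we can add to $s_1^e,\ldots,s_r^e$ finitely many sections of $L^e$ whose ratios to $s_t^e$ generate $\pi_0$ of this ring, for every $t$. They present $L^e$ as a quotient of a free module, and the resulting map from $U$ to a projective space is an immersion.
\end{proof}

\section{Representing the derived $Quot$-scheme}\label{Five}

\begin{theorem}\label{Main}
Let $X$ be a separated scheme of finite type over a noetherian ring $k$, let $\cF$ be a coherent sheaf on $X$, and let $U\subseteq Quot$ be quasi-compact and open. Suppose that $X$ is quasi-projective, or that $k$ is annihilated by a positive integer and $U$ is quasi-projective.
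\begin{enumerate}
\item $\RR U$ is represented by a split dg manifold of finite type. If $X$ is projective and $U=Quot^h$, one can take $M$ to be the Grassmannian of Grothendieck's embedding, and all $G_i$ to be sums of powers of the Pl\"ucker line bundle.
\item For $n\geq0$, $\RR U$ is represented by a dg manifold of amplitude $\leq n$ if and only if $\Ext^i_{X_\kappa}(\cK,\cE)=0$ for all $i>n$ and all field-valued points of $U$. This dg manifold can be chosen split.
\item If $X$ is smooth of relative dimension $\leq d$ and $\cF$ is flat over $k$, then $\RR U$ is represented by a split dg manifold of amplitude $\leq d$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (A) only finitely many Hilbert polynomials occur in $U$, and we treat them separately. Take the morphism of Proposition \ref{Embed} and an open $M\subseteq\Gr$ in which $U$ is closed. The spectral scheme $U^\spc\times_{\Gr^\spc}M$ has truncation $U$. So it is $\Spec_M\cA$ for an $E_\infty$-algebra $\cA$ with $\pi_0\cA=\cO_U$. The complex $\LL_{\cA/\cO_M}$ is the pullback of $\LL_{U^\spc/\Gr^\spc}$, which is almost perfect by Proposition \ref{Spectral}. By (L2), $\cA$ is admissible.

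Restricting to simplicial rings we get a morphism $\RR U\to M$. Its fiber over $x\colon\Spec B\to M$ is the space of morphisms of $E_\infty$-algebras $x^*\cA\to NB$ over $NB$. By the definition of $\lambda$ this means that
\[\RR U\simeq\Spec_M\lambda\cA .\]
Now (1) follows from Proposition \ref{Strict}.

The condition in (2) is necessary by Proposition \ref{Basic} and (\ref{Exts}). Suppose it holds. The fibers of the cotangent complex of $\Gr^\spc$ are concentrated in degree $0$, so the fibers of $\LL_{\cA/\cO_M}$ have $\pi_i=0$ for $i>\max(n,1)$. Proposition \ref{Finite} gives a dg manifold of finite amplitude, and Proposition \ref{Cancel} lowers the amplitude to $n$.

In (3), $\cK$ and $\cE$ are coherent sheaves on a regular scheme of dimension $\leq d$. Their $q$-th local $\Ext$-sheaf is supported in dimension $\leq d-q$. So $\Ext^{>d}(\cK,\cE)=0$ by the local-to-global spectral sequence, and (2) applies.
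\end{proof}

By Proposition \ref{Compare}, the representability theorem of \cite{BKS} is the case of (1) where $X$ is a smooth projective variety over $\mathbb C$. The models in (1) and (2) are different: we do not claim that the least amplitude is attained on the Grassmannian itself.

\begin{remark}
The bound in (3) is attained on $\PP^d$ by the quotient $\cO\oplus\cO(-d-1)\to\cO(-d-1)$. If $X$ is quasi-projective and not smooth over a field, then the quotient $\cO_X\to\cO_x$ at a singular geometric point has $\Ext^i(\cK,\cE)\neq0$ for all $i\geq0$. So over a field, the derived $Quot$-schemes of a quasi-projective $X$ all have models with finitely many generators if and only if $X$ is smooth.
\end{remark}

\section{Testing the hypotheses}\label{Six}

\subsection{Replacing $Quot$ by other derived schemes}
An odd variable generates a square-zero extension as a dg algebra, but a large simplicial algebra. This restricts the derived schemes that dg manifolds can represent. The nilpotence argument below is inspired by the mapping theorem of F\'elix and Halperin \cite{FH}.

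\begin{theorem}\label{NotFormal}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item An ordinary scheme of finite type over $k$ is locally represented by dg manifolds if and only if it is a local complete intersection.
\item There is a derived scheme of finite presentation with truncation $\Spec k$ that is not represented by a dg manifold.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa\supseteq k$ be a field, and let $\Lambda=\kappa\oplus\kappa w$ be the free dg algebra on a cycle $w$ of degree $-3$. Then $T=N^*\Lambda$ is the free simplicial $\kappa$-algebra on a class $w\in\pi_3$. By the Dold--Thom theorem $\pi_*T$ is the Pontryagin ring $H_*(K(\mathbb Z,3);\kappa)$. By Cartan's computation \cite{Car} it contains a free divided power algebra on a class $u$ of positive degree. The products $u\gamma_p(u)\cdots\gamma_{p^l}(u)$ are non-zero, so \emph{the ideal $\pi_{>0}T$ is not nilpotent}.

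Let $y$ be a classical point of a dg manifold $\MM$, with residue field $\kappa$, and put $A=\cO^\bullet\otimes_{\cO_M}\kappa$. Suppose that $\pi_3(\LL_{|\MM|/M}\otimes\kappa)\neq0$. By Proposition \ref{Basic} there is a chain map from the indecomposables of $A$ to $\kappa w$ that is non-zero on cohomology. Since $w^2=0$, it defines a morphism of dg algebras, and hence one of simplicial algebras:
\begin{equation}\label{Odd}\phi\colon A\longrightarrow\Lambda,\qquad N^*\phi\colon R:=N^*A\longrightarrow T.\end{equation}

(1) A local complete intersection is locally represented by Koszul complexes. Conversely, suppose that $|\MM|$ is an ordinary scheme whose local ring $S$ at $y$ is not a complete intersection. Put $Q=\cO_{M,y}$, a regular ring. By \cite{BI} Thm.\ A, a map of noetherian rings of finite flat dimension is locally complete intersection as soon as one Andr\'e--Quillen homology functor of positive degree vanishes. So the minimal free model of $\LL_{S/Q}$ has a non-zero term in degree $-3$, and we obtain (\ref{Odd}).

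We claim that $w$ maps to zero in $\pi_3T'$, where $T'=T\otimes_R\kappa$. Choose $v\in A^{-3}$ with $\phi(v)=w$ that is a cycle modulo products. Then $dv=\sum a_ib_i$ with $a_i,b_i\in A^{-1}$. These elements are cycles, and $\phi$ annihilates them. So in the bar complex computing $\Lambda\otimes^L_A\kappa$ the chain $[v]\pm\sum[a_i|b_i]$ has boundary $\pm w$. The units of the adjunction give a map $\Lambda\otimes^L_A\kappa\to NT'$, and the claim follows.

As $T$ is free on $w$, the morphism $T\to T'$ factors up to homotopy through $\kappa$. Thus $\pi_{>0}T$ annihilates $\pi_*T'$. On the other hand $R\simeq S\otimes_Q^L\kappa$ has $\pi_0R=\kappa$, and only finitely many of its homotopy groups are non-zero. So the $R$-module $R$ has a finite filtration whose quotients are sums of shifts of $\kappa$. Tensoring with $T$ we get a finite filtration of the $T$-module $T$ whose quotients are sums of shifts of $T'$. Hence $\pi_{>0}T$ is nilpotent, a contradiction.

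(2) Take $\kappa=k$, choose a non-zero class in $\pi_mT$ with $m>3$, and let $T\to\overline T$ kill it by attaching one cell. If $\Spec\overline T\simeq|\MM|$, then (\ref{Odd}) gives a morphism $\overline T\to R\to T$ that is non-zero on $\pi_3$ of the cotangent fibers. The composite $T\to\overline T\to T$ is then an equivalence by (L1). This is impossible, since it kills a non-zero class.
\end{proof}

For example, let $\cF=\cO/\mathfrak m^2$ for a $k$-point of $\PP^2$, and let $h=1$. The classical $Quot$-scheme is $\Spec k[x,y]/(x,y)^2$. In characteristic $p$ it is not represented by a dg manifold, while the derived $Quot$-scheme is.

\subsection{Dropping projectivity in characteristic zero}
Here $k=\mathbb C$. We show that case (B) of Theorem \ref{Main} needs the assumption on the characteristic.

\begin{lemma}\label{Thick}
There are a smooth complete threefold $Z$, a smooth connected surface $Y\subset Z$ and $j\geq1$ such that the subscheme $jY$ is projective and $(j+1)Y$ is not.
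\end{lemma}
\begin{proof}
Take a line and a smooth conic in $\PP^3$ that meet transversally at two points. The blow-up $\overline Z$ of their union is projective and has two ordinary double points. The two small resolutions of each point correspond to the two orders of blowing up the curves. Choosing opposite orders at the two points we get Hironaka's smooth complete variety $f\colon Z\to\overline Z$. The exceptional curves $\ell$, $\ell'$ have normal bundles $\cO(-1)^{\oplus2}$, and $\ell+\ell'$ is homologous to zero (\cite{Har} App.\ B, Example 3.4.1).

Let $H\subset\overline Z$ be a general hypersurface of high degree through both double points, and put $Y=f^*H$. It is connected and contains $\ell\cup\ell'$. It is smooth away from these curves by Bertini's theorem. Along each of them the differential of its equation is a general section of $\cO(1)^{\oplus2}$, so it vanishes nowhere. Thus $Y$ is a smooth complete surface, hence projective. It remains to show that some multiple of $Y$ is not projective.

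On each exceptional curve $\Omega^2_Z$ is an extension of $\cO(-1)^{\oplus2}$ by $\cO(2)$. Its tensor products with the symmetric powers of the conormal bundle have no $H^1$. So $R^1f_*\Omega^2_Z=0$ by the theorem on formal functions. By Serre vanishing on $\overline Z$ and Serre duality on $Z$, for large $e$
\[H^2(Z,\Omega^1_Z(-eY))=H^1(Z,\Omega^2_Z(eY))^\vee=0.\]
A line bundle on $(e+1)Y$ has a $d\log$-class in $H^1(\Omega^1_Z|_{eY})$. By this vanishing it comes from some $\eta\in H^1(Z,\Omega_Z^1)$. The sum of the degrees of the line bundle on $\ell$ and $\ell'$ is proportional to the pairing of $\eta$ with $\ell+\ell'$, which is zero. So the line bundle is not ample.
\end{proof}

\begin{theorem}\label{Hironaka}
There are a smooth complete complex variety $X$ of dimension $5$, a coherent sheaf $\cF$ on $X$ and a projective connected component $U$ of $Quot$, such that $\RR U$ is not represented by a dg manifold of finite type.
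\end{theorem}
\begin{proof}
With the notation of Lemma \ref{Thick}, let $J=\cO_Y(-jY)$ be the ideal of $jY$ in $(j+1)Y$. Put
\[S'=jY\times\PP^1\ \subset\ S''=(j+1)Y\times\PP^1,\qquad\cG=J\boxtimes\cO(-1)^{\oplus2}.\]
The surjection $\cO(-1)^{\oplus2}\to\cO$ gives a map $g\colon\cG\to\cO_{S''}$ whose image $J\boxtimes\cO$ is the ideal of $S'$. This ideal annihilates $\cG$, so the two-term complex $[\cG\to\cO_{S''}]$ is a dg algebra. It defines a derived scheme $W$ with truncation $S'$.

As a square-zero extension of $S'$, $W$ is obtained from $S''$ by pushing out along $J\boxtimes\cO\to[\cG\to J\boxtimes\cO]$. This map is an isomorphism on hypercohomology, since $R\Gamma(\cG)=0$. Comparing obstruction classes, we see that a line bundle on $S'$ extends to $W$ if and only if it extends to $S''$. Ampleness does not depend on nilpotents, and $S''$ is not projective. So \emph{no ample line bundle on $S'$ extends to $W$}.

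Let $X=(Z\times\PP^1)\times\PP^1$. Define $\cF$ as the pushout of the diagram of sheaves on $S''\times\PP^1\subset X$
\[\cG\boxtimes\cO(1)^{\oplus2}\longleftarrow\cG\boxtimes\cO\overset{g}\longrightarrow\cO_{S''\times\PP^1},\]
where the left arrow is given by the two coordinates on the last factor. This arrow is injective, so $\cF$ is also the homotopy pushout.

Let $U\subseteq Quot$ be the locus of quotients isomorphic to the structure sheaf of a fiber of $X\to Z\times\PP^1$. Since $H^1(\cO_{\PP^1})=0$, in any flat family of sheaves the generating section of such a sheaf extends locally on the base. So nearby members are structure sheaves of subschemes. The fibers have trivial normal bundles, so $Z\times\PP^1$ is open in the Hilbert space of $X$. Hence $U$ is open. Moreover, locally on a scheme $S$, an $S$-point of $U$ is a morphism $x\colon S\to Z\times\PP^1$ together with a surjection $(x\times1)^*\cF\to\cO_{S\times\PP^1}$, taken up to a unit.

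Such a surjection forces $x$ to factor through $S''$. It vanishes on $x^*\cG\boxtimes\cO(1)^{\oplus2}$, because $H^0(\cO(-1))=0$. So it is given by a unit on $S$, and it exists if and only if $x^*g=0$. Thus $U\cong S'$. This scheme is projective and connected, and $Quot$ is separated, so $U$ is a connected component.

The composite $\cG\to\cO_{S''}\to\cO_W$ has a tautological null-homotopy. So the natural map $\cO_{S''\times\PP^1}\to\cO_{W\times\PP^1}$ and the zero map on $\cG\boxtimes\cO(1)^{\oplus2}$ define a morphism $\cF\to\cO_{W\times\PP^1}$. By adjunction we get $\cF_W\to\gamma_*\cO_{W\times\PP^1}$, where $\gamma\colon W\times\PP^1\to X\times W$ is the graph. This is a flat family of quotients, so it gives a morphism $W\to\RR U$, and the truncation of this morphism is the identity of $S'$. If $\RR U$ were represented by a dg manifold $\MM$, an ample line bundle on $M$ would pull back to a line bundle on $W$ that is ample on $S'$. We have seen that there is none.
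\end{proof}

\end{document}
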